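\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mbf}{\mathbf}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\title{Turing bifurcation normal form of every order and codimension for $n$-component reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normal form of a Turing bifurcation is obtained to every order, and justified at every codimension, for reaction-diffusion systems on the line with any number of components. It consists of two scalar functions of amplitude and wavenumber, whose Taylor series follow from a linear recursion and converge for analytic kinetics. Two inequalities in these functions are shown to be necessary and sufficient for the spectral stability of every small periodic pattern, with no non-degeneracy condition on the nonlinear terms. The same functions give a single series whose first non-zero coefficient, at whatever order it occurs, decides whether localised patterns bifurcate. For polynomial kinetics a bounded number of coefficients is enough, but this number grows at least exponentially with the number of components. The theory is illustrated by exactly solvable examples, including a quadratic system with $2^{n-5}$ coexisting stable patterns.
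\end{abstract}

\section{Introduction}

Many stationary patterns in chemical, biological and ecological models originate in a Turing instability of a homogeneous state. What emerges from the instability depends on the nonlinear terms. One may find stable periodic patterns of small amplitude, or unstable ones accompanied by localised states; see \cite{BHL} for a review.

For systems with $n$ components, Villar-Sep\'ulveda and Champneys \cite{VC} derived the amplitude equation
\begin{equation}\label{eq:old}
\partial_tA=C_{1,1}\,\varepsilon A+C_3|A|^2A+C_5|A|^4A+\dots,
\end{equation}
together with the three gradient terms that enter at fifth order when $C_3=0$. Their formulae cover bifurcations of codimension one and two; see \cite{VC2} for activator-inhibitor models. Villar-Sep\'ulveda \cite{V} has since taken the expansion at a codimension-two point to seventh order, in a study of homoclinic snaking. These expansions are formal, and each new order brings further gradient terms.

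Rigorous results on the stability of the periodic patterns on the line are available when $C_3\ne0$. The Eckhaus criterion has been justified for the Swift-Hohenberg equation (see Mielke \cite{Mielke}), for the Brusselator \cite{SZJV}, and by Wheeler and Zumbrun \cite{WZ} for a wide class of equations that includes general reaction-diffusion systems. For $C_3\approx0$, Eckhaus and Iooss \cite{EI} and Kao and Knobloch \cite{KK} analysed stability within a quintic Ginzburg-Landau equation, whose validity over finite times was studied in \cite{Shep}.

Localised patterns are usually approached through spatial dynamics, where the Turing point is a reversible 1:1 resonance. The shape of that normal form is known to all orders \cite{HI}. Iooss and P\'erou\`eme \cite{IP} proved that homoclinic orbits bifurcate under a sign condition on its cubic term, and the case governed by the quintic term is treated in \cite{DI,WC}. The coefficients of this spatial normal form differ from those of \eqref{eq:old} beyond cubic order.

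In this paper we remove the restrictions on order and codimension. We show that two functions contain all that is needed, however degenerate the bifurcation. The first, $G$, continues \eqref{eq:old} to all orders and to all nearby wavenumbers. The second, $H$, takes the place of the growing list of gradient terms. From $G$ and $H$ we obtain the exact stability region on the line, in a full neighbourhood of the Turing point, and an existence and non-existence criterion for localised patterns at any finite order of degeneracy. We also show how many orders polynomial kinetics can require. To our knowledge these three results are new.

Several ingredients are classical. The function $G$ comes from Lyapunov-Schmidt reduction \cite{GS}, and its relation to the centre manifold is of the kind described in \cite{CG}. The equations that define $H$ are solvability conditions of the type used for phase diffusion by Pomeau and Manneville \cite{PM}, and Eq.~\eqref{eq:select} resembles the wavenumber selection equation of Kramer {\em et al} \cite{KBBC} for slow ramps. We follow \cite{Mielke} in reducing the critical spectrum to a $2\times2$ problem, and \cite{IP} in using reversibility to close homoclinic orbits. The finiteness argument is that of Bautin \cite{Bautin,Rou}.

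Section~\ref{sec:main} defines the normal form and states Theorems \ref{th:main} and \ref{th:poly}, which are proved in Sec.~\ref{sec:proof}. Section~\ref{sec:comp} gives the resulting algorithm and the first few coefficients. Section~\ref{sec:ex} contains examples, which also supply the lower bounds in Theorem \ref{th:poly}.

\section{Main result}\label{sec:main}

We study the system
\begin{equation}\label{eq:rd}
\partial_t\mbf u=\mbf f(\mbf u,\varepsilon)+\D(\varepsilon)\,\partial_{xx}\mbf u,\qquad \mbf u(x,t)\in\mathbb R^n,\quad x\in\mathbb R,\quad\varepsilon\in\mathbb R^p,
\end{equation}
where $\mbf f$ and $\D$ are $\mathcal C^\infty$ and $\mbf v\cdot\D\mbf v>0$ for $\mbf v\neq\mbf 0$. Cross-diffusion is allowed. After a translation, the homogeneous state is $\mbf u=\mbf 0$ for all $\varepsilon$, and the bifurcation occurs at $\varepsilon=0$. Put
\[
M(k,\varepsilon)=J_{\mbf u}\mbf f(\mbf 0,\varepsilon)-k^2\D(\varepsilon),\qquad \mbf F_s=\frac1{s!}\,\partial_{\mbf u}^s\mbf f(\mbf 0,\varepsilon),
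\]
so that $\mbf F_s$ is a symmetric $s$-linear map. Our two hypotheses concern only the linear part.
\begin{itemize}
\item[(T1)] For some $\hat k>0$, zero is an algebraically simple eigenvalue of $M(\hat k,0)$, and $M(j\hat k,0)$ is invertible for $j=0,2,3,\dots$.
\item[(T2)] All other eigenvalues of the matrices $M(k,0)$, $k\ge0$, have negative real part. The eigenvalue $\lambda(k)$ with $\lambda(\hat k)=0$ satisfies $\alpha_1:=-\frac12\lambda''(\hat k)>0$.
\end{itemize}
Hypothesis (T1) follows from the assumptions of \cite{VC}, and (T2) is the usual condition for the onset of Turing instability. Choose $\bphi\in\ker M(\hat k,0)$ and $\bpsi\in\ker M(\hat k,0)^\intercal$ with $\bpsi\cdot\bphi=1$.

We work with $2\pi$-periodic functions of $y=kx$, on which a prime denotes $\partial_y$. Let
\[
\mbf e=2\bphi\cos y,\qquad
\ell_1\mbf V=\frac1{2\pi}\int_0^{2\pi}\bpsi\cdot\mbf V\cos y\,dy,\qquad
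\ell_2\mbf V=-\frac1{2\pi}\int_0^{2\pi}\bpsi\cdot\mbf V\sin y\,dy .
\]
Thus $\ell_1\mbf e=\ell_2\mbf e'=1$ and $\ell_2\mbf V'=\ell_1\mbf V$. For a small real amplitude $a$, write $\rho=a^2$. Define an even function $\mbf U(y;a,k,\varepsilon)$ and a scalar $G(\rho,k,\varepsilon)$ by
\begin{equation}\label{eq:U}
k^2\D\mbf U''+\mbf f(\mbf U,\varepsilon)=a\,G\,\mbf e,\qquad \ell_1\mbf U=a .
\end{equation}
Next, with $\LL=k^2\D\,\partial_y^2+J_{\mbf u}\mbf f(\mbf U,\varepsilon)$, define odd functions $\mbf Y_1,\mbf Y_2$ and scalars $K_1,K_2$ by
\begin{align}
\LL\mbf Y_1+2k\,\D\,\mbf U_a'&=K_1\mbf e', & \ell_2\mbf Y_1&=0,\label{eq:Y1}\\
\LL\mbf Y_2+a^{-1}\D\,(\mbf U+2k\,\mbf U_k)'&=K_2\mbf e', & \ell_2\mbf Y_2&=0.\label{eq:Y2}
\end{align}
Here and below, a variable used as a subscript denotes a partial derivative. The normal form is the pair
\[
G(\rho,k,\varepsilon),\qquad H(\rho,k,\varepsilon)=K_1/K_2 .
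\]
Finally, define $k_*(\rho)$ and $\Gamma(\rho)$ by
\begin{equation}\label{eq:select}
2\rho\,\frac{dk_*}{d\rho}+H(\rho,k_*,0)=0,\quad k_*(0)=\hat k,\qquad\Gamma(\rho)=G(\rho,k_*(\rho),0).
\end{equation}
We call a steady state \emph{spectrally stable} if the linearisation of \eqref{eq:rd} about it, acting on $L^2(\mathbb R)$, has no spectrum with positive real part.

\begin{theorem}\label{th:main}
Assume (T1). The following holds for $(a,k,\varepsilon)$ in a neighbourhood of $(0,\hat k,0)$.
\begin{itemize}
\item[(i)] Equations \eqref{eq:U}--\eqref{eq:Y2} define $G,K_1,K_2$ as smooth functions of $(\rho,k,\varepsilon)$, which are analytic if $\mbf f$ and $\D$ are. The coefficients of $G\sim\sum_{m\ge0}C_{2m+1}(k,\varepsilon)\rho^m$ are given by the recursion \eqref{eq:rec}. The small non-zero steady states of period $2\pi/k$ are exactly the translates of $\mbf U(kx;a,k,\varepsilon)$ with $a>0$ and $G(a^2,k,\varepsilon)=0$.
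\end{itemize}
Assume also (T2). Then $H$, $k_*$ and $\Gamma$ are well defined and have the same regularity, and the following statements hold.
\begin{itemize}
\item[(ii)] On the centre manifold of the $2\pi/k$-periodic problem, the amplitude $A=\ell_1\mbf u+i\ell_2\mbf u$ obeys
\[
\partial_tA=\Theta\,G(|A|^2,k,\varepsilon)\,A,
\]
with a real factor $\Theta=1+\OO(|A|+|k-\hat k|+|\varepsilon|)$.
\item[(iii)] A periodic pattern from (i) is spectrally stable on the line if and only if
\begin{equation}\label{eq:stab}
G_\rho\le0\qquad\text{and}\qquad 2\rho\,G_\rho-H\,G_k\le0 .
\end{equation}
If both inequalities are strict, it is diffusively stable: zero is a simple co-periodic eigenvalue, and for some $c>0$ the spectrum at Bloch wavenumber $\sigma\in[-k/2,k/2]$ lies in $\operatorname{Re}\lambda\le-c\sigma^2$.
\item[(iv)] Let $p=1$ and $C_{1,1}:=G_\varepsilon(0,\hat k,0)>0$. Suppose that $\Gamma(\rho)=\gamma_m\rho^m+\OO(\rho^{m+1})$ for some $m\geq1$, with $\gamma_m\ne0$.

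If $\gamma_m>0$, then for every small $\varepsilon<0$ there are two even steady states that decay to $\mbf 0$ as $x\to\pm\infty$. Uniformly in $x$ as $\varepsilon\to0^-$, they satisfy
\begin{equation}\label{eq:pulse}
\mbf u_\pm=\pm2\left(\frac{(m+1)C_{1,1}|\varepsilon|}{\gamma_m}\right)^{\frac1{2m}}\sech^{\frac1m}\!\left(m\sqrt{\frac{C_{1,1}|\varepsilon|}{\alpha_1}}\;x\right)\bphi\cos\theta_\pm(x)+o\big(|\varepsilon|^{\frac1{2m}}\big),
\end{equation}
where $\theta_\pm$ is odd and $d\theta_\pm/dx\to\hat k$.

If $\gamma_m<0$, then there is $\delta>0$ such that, for $-\delta<\varepsilon<0$, no non-zero steady state with $\sup|\mbf u|<\delta$ decays to $\mbf 0$ as $x\to\pm\infty$.
\end{itemize}
\end{theorem}

When no arguments are shown, $C_r$ means $C_r(\hat k,0)$. The numbers $C_{1,1}$ and $C_3$, and $C_5$ when $C_3=0$, are those of \cite{VC}. If $C_{1,1}>0$ and $C_{2m+1}$ is the first non-zero coefficient, then by (i) the branch with $k=\hat k$ is
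\[
\varepsilon=-\frac{C_{2m+1}}{C_{1,1}}\,a^{2m}+\OO(a^{2m+2}).
\]
It is subcritical for $C_{2m+1}>0$ and supercritical for $C_{2m+1}<0$. Note that (iii) assumes no scaling between $a$, $k-\hat k$ and the $p$ parameters, and that it includes the stability boundary itself.

The second theorem concerns the number of coefficients that may have to be computed.

\begin{theorem}\label{th:poly}
For all $n,d\ge2$ there is an integer $\mathcal N(n,d)$ with the following properties, for every system \eqref{eq:rd} that satisfies (T1) and (T2) and has kinetics polynomial in $\mbf u$ of degree at most $d$.
\begin{itemize}
\item[(a)] Each of $G(\rho,\hat k,0)$ and $\Gamma(\rho)$ either vanishes identically or has a non-zero Taylor coefficient of degree at most $\mathcal N(n,d)$.
\item[(b)] There is $\rho_0>0$ such that, for $(k,\varepsilon)$ near $(\hat k,0)$, the function $G(\cdot,k,\varepsilon)$ either vanishes identically or has at most $\mathcal N(n,d)$ zeros in $(0,\rho_0)$.
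\end{itemize}
For $n\ge4$, any such integer satisfies $\mathcal N(n,d)\ge(d-1)d^{\,n-4}$. For $n\ge5$, there are systems with quadratic kinetics in which $2^{n-5}$ diffusively stable patterns of one wavelength coexist at arbitrarily small amplitude.
\end{theorem}

The proof gives no explicit upper bound for $\mathcal N(n,d)$. We make no claim about localised patterns when every coefficient of $\Gamma$ vanishes, or about snaking, which lies beyond all orders \cite{V}.

\section{Proof of the main result}\label{sec:proof}

We refer to $(a,k,\varepsilon)=(0,\hat k,0)$ as the Turing point, and write $\LL_*=\hat k^2\D(0)\partial_y^2+J_{\mbf u}\mbf f(\mbf 0,0)$. Let $\ell=(\ell_1,\ell_2)^\intercal$ and $E=(\mbf e,\mbf e')$. Then $\ell E=I$, $\LL_*E=0$ and $\ell\LL_*=0$.

\begin{lemma}\label{lem:border}
The map $(\mbf V,c)\mapsto(\LL_*\mbf V-Ec,\ \ell\mbf V)$ is an isomorphism from $H^2_{\rm per}\times\mathbb C^2$ to $L^2_{\rm per}\times\mathbb C^2$. The same is true, with uniformly bounded inverse, if $\LL_*$ is replaced by any operator close to it in the norm of maps $H^2_{\rm per}\to L^2_{\rm per}$.
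\end{lemma}

\begin{proof}
On the Fourier mode $j\ne\pm1$ the map is $M(j\hat k,0)$. This is invertible by (T1), and its inverse is $\OO(j^{-2})$ for large $j$. On each of $\cos y$ and $\sin y$ the map is
\[
(\mbf w,c)\mapsto\big(M(\hat k,0)\mbf w-c\bphi,\ \bpsi\cdot\mbf w\big).
\]
If this vanishes, multiplying the first entry by $\bpsi$ gives $c=0$. Then $\mbf w$ is a multiple of $\bphi$ with $\bpsi\cdot\mbf w=0$, so $\mbf w=\mbf 0$. The last statement follows from a Neumann series.
\end{proof}

By the implicit function theorem, the problem
\[
k^2\D\mbf U''+\mbf f(\mbf U,\varepsilon)=Ec,\qquad\ell\mbf U=(a,0)^\intercal
\]
has a unique small solution, which vanishes for $a=0$. Uniqueness and the reflection $y\mapsto-y$ show that $\mbf U$ is even and $c_2=0$. The shift $y\mapsto y+\pi$ shows that $\mbf U(y+\pi;a)=\mbf U(y;-a)$ and that $c_1$ is odd in $a$. A smooth or analytic even function of $a$ is a smooth or analytic function of $a^2$, so $c_1=aG(a^2,k,\varepsilon)$. Any small periodic steady state can be translated so that $\ell_2\mbf u=0\le\ell_1\mbf u$. It is then this solution, with $c=0$.

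The function $\mbf U/a$ is smooth at $a=0$. Hence Lemma \ref{lem:border}, restricted to odd functions, solves \eqref{eq:Y1} and \eqref{eq:Y2} uniquely. The same shift gives $\mbf Y_j(y;-a)=-\mbf Y_j(y+\pi;a)$, and shows that $K_1$ and $K_2$ are even in $a$.

It remains to find the coefficients. We expand
\[
\mbf U\sim\sum_{r\ge1}a^r\mbf u^{[r]},\qquad \mbf u^{[r]}=\sum_{|j|\le r}\mbf u^{[r]}_je^{ijy},\qquad\mbf u^{[r]}_{-j}=\mbf u^{[r]}_j\in\mathbb R^n .
\]

\subsection{Order 1}

At first order, $\mbf u^{[1]}=2\mbf w\cos y$, where
\begin{equation}\label{eq:w}
M(k,\varepsilon)\,\mbf w=C_1(k,\varepsilon)\,\bphi,\qquad\bpsi\cdot\mbf w=1 .
\end{equation}
At the Turing point $\mbf w=\bphi$ and $C_1=0$, so $C_{1,1}=\bpsi\cdot M_\varepsilon\bphi$. Differentiating \eqref{eq:w} in $k$ gives
\begin{equation}\label{eq:wk}
M\mbf w_k-2k\,\D\mbf w=(\partial_kC_1)\,\bphi,\qquad\bpsi\cdot\mbf w_k=0 .
\end{equation}
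Comparison with \eqref{eq:Y1} shows that
\begin{equation}\label{eq:Y10}
\mbf Y_1=2\mbf w_k\sin y,\qquad K_1=-\partial_kC_1\qquad\text{when }a=0 .
\end{equation}

Now assume (T2), and put $q=k-\hat k$, so that $\lambda(k)=-\alpha_1q^2+\OO(q^3)$. The eigenvector $\tilde{\mbf w}$ for $\lambda(k)$ with $\bpsi\cdot\tilde{\mbf w}=1$ satisfies $M(k,0)\tilde{\mbf w}=\lambda\bphi+\OO(q^3)$. Hence $C_1(k,0)=-\alpha_1q^2+\OO(q^3)$. Multiplying \eqref{eq:wk} and its $k$-derivative by $\bpsi$, we find that at the Turing point
\begin{equation}\label{eq:alpha}
\bpsi\cdot\D\bphi=0,\qquad 2\hat k\,\bpsi\cdot\D\mbf w_k=\alpha_1 .
\end{equation}
Applying $\ell_2$ to \eqref{eq:Y2} now gives $K_2(0,\hat k,0)=\alpha_1>0$. So $H$ is well defined, and
\begin{equation}\label{eq:lin}
G(0,k,0)=-\alpha_1q^2+\OO(q^3),\qquad H(0,k,0)=2q+\OO(q^2).
\end{equation}
The planar vector field $2\rho\,\partial_\rho-H(\rho,k,0)\,\partial_k$ therefore has a saddle at $(0,\hat k)$, with eigenvalues $\pm2$. Its unstable manifold is the graph of the solution $k_*$ of \eqref{eq:select}, which is smooth or analytic along with $H$.

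\subsection{Higher orders}

For $r\geq2$, let $\mbf N^{[r]}_j$ be the coefficient of $e^{ijy}$ in
\[
\sum_{s=2}^r\ \sum_{r_1+\dots+r_s=r}\mbf F_s\big(\mbf u^{[r_1]},\dots,\mbf u^{[r_s]}\big),
\]
which involves only lower orders. The terms of order $a^r$ in \eqref{eq:U} are
\begin{equation}\label{eq:rec}
M(jk,\varepsilon)\,\mbf u_j^{[r]}=-\mbf N_j^{[r]}\quad(j\ne\pm1),\qquad
\begin{pmatrix}M(k,\varepsilon)&-\bphi\\ \bpsi^\intercal&0\end{pmatrix}
\begin{pmatrix}\mbf u_1^{[r]}\\ C_r(k,\varepsilon)\end{pmatrix}
=\begin{pmatrix}-\mbf N_1^{[r]}\\0\end{pmatrix}.
\end{equation}
These systems are uniquely solvable, and only modes with $j\equiv r \pmod 2$ occur. This completes the proof of (i).

At the Turing point, $C_r=\bpsi\cdot\mbf N_1^{[r]}$. In the notation of \cite{VC} we have $\mbf u_0^{[2]}=2\mbf W_0^{[2]}$ and $\mbf u_2^{[2]}=\mbf W_2^{[2]}$, which gives their formula for $C_3$. If $C_3=0$, then \eqref{eq:rec} agrees with their equations up to order five, except for the choice of a multiple of $\bphi$ in $\mbf u_1^{[3]}$. That choice amounts to a substitution $a\mapsto a+ca^3$, which does not alter $C_5$ when $C_3=0$.

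\subsection{Unfolding}

Consider \eqref{eq:rd} for $2\pi$-periodic functions of $y$, with parameters $k$ and $\varepsilon$. By (T2), the spectrum of $\LL_*$ consists of a semi-simple double zero eigenvalue and a part in the open left half-plane. The equivariant centre manifold theorem \cite[Ch.~2]{HI} gives a locally invariant graph $\mbf u^c(A,k,\varepsilon)$, tangent to $\ker\LL_*$ at the Turing point. On it, $\partial_tA=gA$ for a real function $g(|A|,k,\varepsilon)$.

For real $A=a$, invariance means that $k^2\D(\mbf u^c)''+\mbf f(\mbf u^c,\varepsilon)=ag\,\mbf u^c_a$. Subtracting \eqref{eq:U}, we get
\[
\bar\LL(\mbf u^c-\mbf U)-a(g-G)\,\mbf e=ag\,(\mbf u_a^c-\mbf e),\qquad\ell(\mbf u^c-\mbf U)=0,
\]
where $\bar\LL$ is the linearisation averaged over the segment from $\mbf U$ to $\mbf u^c$. By Lemma \ref{lem:border},
\[
|g-G|\le C|g|\,\|\mbf u_a^c-\mbf e\|=|g|\,\OO(|a|+|q|+|\varepsilon|).
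\]
This proves (ii).

\subsection{Stability on the real line}

The spectrum on $L^2(\mathbb R)$ is the union over $|\sigma|\le k/2$ of the spectra on $L^2_{\rm per}$ of the Bloch operators
\[
\LL_\sigma=\LL+2ik\sigma\,\D\,\partial_y-\sigma^2\D .
\]
For the moment we do not require $G=0$.

\emph{Step 1: reduction to a matrix.} We seek a pair of functions $V=(\mbf V_1,\mbf V_2)$ and a $2\times2$ matrix $\mathcal M$ with
\[
\LL_\sigma V=V\mathcal M,\qquad\ell V=I .
\]
At the Turing point with $\sigma=0$, a solution is $V=E$, $\mathcal M=0$. The linearisation there is the map of Lemma \ref{lem:border}, applied to each column. So there is a unique nearby solution, smooth in $(a,k,\varepsilon)$ and analytic in $\sigma$. Take $\delta_0>0$ so that zero is the only eigenvalue of $\LL_*$ with $|\lambda|\le\delta_0$. For small $\sigma_0$, and near the Turing point, the spectrum of $\LL_\sigma$ in this disc has total multiplicity two when $|\sigma|\le\sigma_0$. It therefore equals the spectrum of $\mathcal M$.

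There is no other spectrum with $\operatorname{Re}\lambda\ge0$. To see this, let $|\sigma|\le2\hat k/3$ and $\operatorname{Re}\lambda\ge0$, with $|\sigma|\ge\sigma_0$ or $|\lambda|\ge\delta_0$. Then, uniformly in $\sigma$ and $\lambda$,
\[
\big\|(M(j\hat k+\sigma,0)-\lambda)^{-1}\big\|\le C/(1+j^2),\qquad j\in\mathbb Z .
\]
For large $|j|$ this follows from the positivity of $\D$. For the remaining $j$ it follows from (T2), compactness and the decay of the inverse as $|\lambda|\to\infty$. Hence $(\LL_\sigma-\lambda)^{-1}:L^2_{\rm per}\to H^2_{\rm per}$ is uniformly bounded at the Turing point, and exists nearby by a Neumann series.

\emph{Step 2: convexity.} Both reflection in $y$ and complex conjugation turn $\LL_\sigma$ into $\LL_{-\sigma}$. By uniqueness,
\[
\mathcal M(-\sigma)=\Sigma\,\mathcal M(\sigma)\,\Sigma=\overline{\mathcal M(\sigma)},\qquad\Sigma=\diag(1,-1),
\]
for real $\sigma$. So $\tau=\operatorname{tr}\mathcal M$ and $\Delta=\det\mathcal M$ are real-valued analytic functions of $s=\sigma^2$. At the Turing point the eigenvalues of $\mathcal M$ are $\lambda(\hat k\pm\sigma)$, which gives
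\[
\tau=-2\alpha_1s+\OO(s^2),\qquad\Delta=\alpha_1^2s^2+\OO(s^3).
\]
By continuity, we can choose $\sigma_0$ and then the neighbourhood of the Turing point so that
\begin{equation}\label{eq:convex}
\tau_s<0,\qquad\Delta_{ss}>0\qquad\text{for }0\le s\le\sigma_0^2 .
\end{equation}
Both eigenvalues of $\mathcal M$ have non-positive real part exactly when $\tau\le0\le\Delta$. If $\Delta(0)=0$, then by \eqref{eq:convex} this holds for all $s\in[0,\sigma_0^2]$ if and only if
\begin{equation}\label{eq:two}
\tau(0)\le0\qquad\text{and}\qquad\Delta_s(0)\ge0 .
\end{equation}

\emph{Step 3: evaluation.} By Lemma \ref{lem:border}, for each $\mbf g\in L^2_{\rm per}$ there is a unique $\mathcal T\mbf g\in\mathbb C^2$ with $\mbf g-E\,\mathcal T\mbf g\in\LL_\sigma(\ker\ell)$. The map $\mathcal T$ is uniformly bounded and analytic in $\sigma$, and $\mathcal TE=I$. Thus $\mathcal P=\mathcal TV$ is close to $I$. At $\sigma=0$ it is real and diagonal, because $\LL$ is real and preserves parity. For any pair $W$ with $\ell W=I$, the columns of $W-V$ lie in $\ker\ell$, so
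\begin{equation}\label{eq:PM}
\mathcal T\LL_\sigma W=\mathcal T\LL_\sigma V=\mathcal P\mathcal M .
\end{equation}

Now let $a>0$ and $G=0$. Differentiating \eqref{eq:U} in $y$, $a$ and $k$ gives
\[
\LL\mbf U'=\mbf 0,\qquad\LL\mbf U_a=2\rho G_\rho\,\mbf e,\qquad\LL\mbf U_k+2k\D\mbf U''=aG_k\,\mbf e .
\]
Take
\[
\mbf W_1=\mbf U_a+i\sigma\mbf Y_1,\qquad\mbf W_2=a^{-1}(\mbf U'+i\sigma\mbf U_k)-\sigma^2\mbf Y_2 .
\]
Then $\ell W=I$, and \eqref{eq:Y1} and \eqref{eq:Y2} yield
\[
\LL_\sigma\mbf W_1=2\rho G_\rho\,\mbf e+i\sigma K_1\mbf e'+\OO(\sigma^2),\qquad
\LL_\sigma\mbf W_2=i\sigma G_k\,\mbf e-\sigma^2K_2\mbf e'+\OO(\sigma^3).
\]
By \eqref{eq:PM},
\[
\mathcal P\mathcal M=\begin{pmatrix}2\rho G_\rho+\OO(\sigma^2)&i\sigma G_k+\OO(\sigma^3)\\ i\sigma K_1+\OO(\sigma^2)&-\sigma^2K_2+\OO(\sigma^3)\end{pmatrix}.
\]
We obtain the exact identities
\[
\Delta(0)=0,\qquad\tau(0)=\frac{2\rho G_\rho}{\mathcal P_{11}(0)},\qquad\Delta_s(0)=-\frac{K_2}{\det\mathcal P(0)}\,(2\rho G_\rho-HG_k).
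\]
So \eqref{eq:two} is equivalent to \eqref{eq:stab}. If the inequalities are strict, then $\tau<0<\Delta$ for $s>0$. The zero eigenvalue at $s=0$ is then simple, and it continues as $s\Delta_s(0)/\tau(0)+\OO(s^2)$. The resolvent bound of Step 1 keeps the rest of the spectrum away from the imaginary axis. This proves (iii).

\subsection{The spatial normal form}

From here until the end of Sec.~\ref{sec:loc}, we make the assumptions of (iv). Steady states solve a reversible ODE for $(\mbf u,\mbf u_x)$. Its eigenvalues at the origin are the numbers $ik$ with $\det M(k,\varepsilon)=0$. By (T2), the only ones on the imaginary axis at $\varepsilon=0$ are $\pm i\hat k$, and they are algebraically double and geometrically simple.

We use the centre manifold and normal form theorems for this resonance, in the following form \cite[Chs.~2, 3 and Sec.~4.3.3]{HI}. Fix an integer $N$. All small bounded solutions lie on a four-dimensional locally invariant manifold, of any prescribed finite smoothness. It has coordinates $A,B\in\mathbb C$ in which
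\begin{equation}\label{eq:snf}
A_x=i\kappa A+B+R_1,\qquad B_x=i\kappa B+QA+R_2 .
\end{equation}
Here $\kappa$ and $Q$ are real polynomials in $|A|^2$ and $\operatorname{Im}(\bar AB)$, with coefficients that depend on $\varepsilon$. At the Turing point, $\kappa=\hat k$ and $Q=0$. The remainders are $\OO((|A|+|B|)^N)$, uniformly in $\varepsilon$. The reverser acts as $(A,B)\mapsto(\bar A,-\bar B)$, and $\mbf u=\Phi(A,B,\varepsilon)$ is invariant under it. We normalise so that $\Phi(A,0,0)=(A+\bar A)\bphi+\OO(|A|^2)$, and take $N=3m+2$.

The next lemma shows that $\Gamma$ gives the leading nonlinear term of $Q$, so the transformation $\Phi$ never has to be computed.

\begin{lemma}\label{lem:Q}
We have $Q(\rho,0,0)=-(\gamma_m/\alpha_1)\,\rho^m+\OO(\rho^{m+1})$.
\end{lemma}

\begin{proof}
Set $\varepsilon=0$. We shall show, for $1\le j\le m$, that
\begin{equation}\label{eq:ind}
Q(\rho,0,0)=Q_j\rho^j+\OO(\rho^{j+1})\quad\Longrightarrow\quad\Gamma(\rho)=-\alpha_1Q_j\rho^j+\OO(\rho^{j+1}).
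\end{equation}
The hypothesis holds for $j=1$. For $j<m$ the conclusion forces $Q_j=0$, so the lemma follows by induction.

Replace $\Phi$ by its Taylor polynomial of degree $N$, and put $A=re^{iy}$, $B=be^{iy}$ with $r,b$ real. Then $\operatorname{Im}(\bar AB)=0$, and \eqref{eq:snf} without remainders becomes the vector field
\[
\mathcal X=b\,\partial_r+S(r)\,\partial_b+\kappa\,\partial_y,\qquad S=rQ(r^2,0,0),\quad\kappa=\kappa(r^2,0,0).
\]
The steady equation gives $\D\mathcal X^2\Phi+\mbf f(\Phi)=\mbf 0$, up to terms of degree at least $N\ge2j+2$ in $(r,b)$. Write $\Phi=\Phi_0+b\,\Phi_1+\dots$. By reversibility, $\Phi_0$ is even in $y$ and $\Phi_1$ is odd. Also $\Phi_0=r\mbf e+\OO(r^2)$. Since $S=Q_jr^{2j+1}+\OO(r^{2j+3})$, the coefficients of $b^0$ and $b^1$ are
\begin{align}
\kappa^2\D\Phi_0''+\mbf f(\Phi_0)+Q_jr^{2j+1}\,\D\big(\mbf e+2\hat k\,\Phi_1'|_{r=0}\big)&=\OO(r^{2j+2}),\label{eq:b0}\\
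\kappa^2\D\Phi_1''+J_{\mbf u}\mbf f(\Phi_0)\Phi_1+\D\big(2\kappa\,\partial_r\Phi_0+\kappa_r\Phi_0\big)'&=\OO(r^{2j}).\label{eq:b1}
\end{align}
These are identities between Taylor series in $r$ whose coefficients are trigonometric polynomials, so they may be differentiated term by term.

Let $a=\ell_1\Phi_0=r+\OO(r^3)$. This is odd in $r$, so $\kappa$ can be regarded as a series in $\rho=a^2$. Evaluate $\mbf U$, $G$, $\LL$ and the solutions of \eqref{eq:Y1} and \eqref{eq:Y2} at $(a,\kappa,0)$. Subtracting \eqref{eq:U} from \eqref{eq:b0} and using Lemma \ref{lem:border}, we find that $\Phi_0-\mbf U$ and $aG$ are $\OO(r^{2j+1})$. Applying $\ell_1$ to the same difference, and using $\ell_1\LL_*=0$, gives
\begin{equation}\label{eq:Gk}
G(\rho,\kappa,0)=-Q_j\rho^j\,\ell_1\D\big(\mbf e+2\hat k\,\Phi_1'|_{r=0}\big)+\OO(\rho^{j+1}).
\end{equation}

Next, substitute $\partial_r\Phi_0=a_r\mbf U_a+\kappa_r\mbf U_k+\OO(r^{2j})$ into \eqref{eq:b1}, and set
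\[
\mbf Y=\Phi_1-(\ell_2\Phi_1)\,\mbf U'/a-a_r\mbf Y_1-a\kappa_r\mbf Y_2 .
\]
Then $\ell\mbf Y=0$. Since $\LL\mbf U'/a=G\mbf e'=\OO(r^{2j})$, equations \eqref{eq:Y1} and \eqref{eq:Y2} turn \eqref{eq:b1} into
\[
\LL\mbf Y+(a_rK_1+a\kappa_rK_2)\,\mbf e'=\OO(r^{2j}).
\]
By Lemma \ref{lem:border}, both $\mbf Y$ and the coefficient of $\mbf e'$ are $\OO(r^{2j})$.

The first of these facts and \eqref{eq:Y10} give $\Phi_1|_{r=0}=c\,\mbf e'+2\mbf w_k\sin y$ for some constant $c$. By \eqref{eq:alpha}, the factor $\ell_1\D(\cdots)$ in \eqref{eq:Gk} is therefore $\alpha_1$. The second, after division by $a_rK_2$, says that
\[
2\rho\,\frac{d\kappa}{d\rho}+H(\rho,\kappa,0)=\OO(\rho^j).
\]
Suppose that $\kappa-k_*$ began with a non-zero term $c_l\rho^l$, where $l<j$. Subtracting \eqref{eq:select} and using \eqref{eq:lin} would give $(2l+2)c_l=0$, a contradiction. Hence $\kappa=k_*+\OO(\rho^j)$. As $G_k(0,\hat k,0)=0$, it follows that $G(\rho,\kappa,0)=\Gamma(\rho)+\OO(\rho^{j+1})$. With \eqref{eq:Gk}, this proves \eqref{eq:ind}.
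\end{proof}

\subsection{Localised patterns}\label{sec:loc}

The eigenvalues $i\kappa\pm\sqrt Q$ of \eqref{eq:snf} at the origin equal $ik$, where $k$ runs over the two complex roots near $\hat k$ of
\[
0=C_1(k,\varepsilon)=C_{1,1}\varepsilon-\alpha_1q^2+\OO(\varepsilon^2+|\varepsilon q|+|q|^3).
\]
So for small $\varepsilon<0$ we have $Q(0,0,\varepsilon)=\nu^2$, with $\nu>0$ and $\nu^2=C_{1,1}|\varepsilon|/\alpha_1+o(\varepsilon)$. The origin is hyperbolic, and its unstable manifold $\mathcal W$ is locally a graph $B=\nu A+o(|A|)$.

Put $r=|A|$ and $\zeta=B/A=\zeta_1+i\zeta_2$. Then $\zeta_x=Q-\zeta^2+(R_2-\zeta R_1)/A$ and $\operatorname{Im}(\bar AB)=r^2\zeta_2$. For $|\zeta|\le1$, Lemma \ref{lem:Q} gives
\begin{equation}\label{eq:ric}
\begin{aligned}
r_x/r&=\zeta_1+\OO(r^{3m+1}),\\
\partial_x\zeta_1&=\nu^2+Q_mr^{2m}-\zeta_1^2+\zeta_2^2+\OO\big(r^2(\nu^2+r^{2m}+|\zeta_2|)\big),\\
\partial_x\zeta_2&=-2\zeta_1\zeta_2+\OO(r^{3m+1}),
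\end{aligned}
\end{equation}
where $Q_m=-\gamma_m/\alpha_1$. Every non-zero orbit in $\mathcal W$ has $r\to0$ and $\zeta\to\nu$ as $x\to-\infty$.

\emph{The case $\gamma_m>0$.} Let $r=\nu^{1/m}R$, $\zeta_1=\nu Z_1$, $\zeta_2=\nu^2Z_2$ and $X=\nu x$. Uniformly on bounded sets as $\nu\to0$,
\begin{equation}\label{eq:scaled}
R_X=R\,(Z_1+o(1)),\quad\partial_XZ_1=1-|Q_m|R^{2m}-Z_1^2+o(1),\quad\partial_XZ_2=-2Z_1Z_2+o(1).
\end{equation}
Consider the box $0<R\le R_0$, $\frac12\le Z_1\le2$, $|Z_2|\le1$, where $|Q_m|R_0^{2m}=\frac14$. For small $\nu$, the flow enters the box through the four faces on which $Z_1$ or $Z_2$ is constant, and $R_X\ge R/4$ inside it. So every non-zero orbit of $\mathcal W$ stays in the box from $X=-\infty$ until it reaches $R=R_0$. Shift $X$ so that this happens at $X=0$.

The limit of \eqref{eq:scaled} has the first integrals
\[
R^2Z_2\qquad\text{and}\qquad R^2\Big(Z_1^2-1+\frac{|Q_m|R^{2m}}{m+1}\Big).
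\]
Both vanish on any solution that stays in the box for $X\le0$, since $R\to0$ there as $X\to-\infty$. Hence there is just one such solution with $R(0)=R_0$, namely
\begin{equation}\label{eq:limit}
R^{2m}=\frac{m+1}{|Q_m|}\sech^2\big(m(X-X_0)\big),\qquad Z_1=-\tanh\big(m(X-X_0)\big),\qquad Z_2=0,
\end{equation}
for a certain $X_0>0$. By the Arzel\`a-Ascoli theorem, the orbits of $\mathcal W$ converge to \eqref{eq:limit} on compact parts of $X\le0$, uniformly over all these orbits. The exponential decay of $R$ in the box makes the convergence of $R$ uniform on $X\le0$. Gronwall's inequality extends the convergence to $0\le X\le X_0+1$. In particular, on each orbit $\zeta_1$ has a first zero, which is transversal and occurs at $X=X_0+o(1)$.

Now fix $\varepsilon$, and take a small circle $|A|=\text{const}$ in the local unstable manifold. On it, $A$ winds once around zero. Carry each point of the circle along its orbit to the first zero of $\zeta_1$. By transversality this is a homotopy, and $A\neq0$ throughout. The resulting closed curve therefore contains a point with $A>0$ and a point with $A<0$. At both points $B=i\zeta_2A$ is imaginary, so they are fixed by the reverser.

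With such a point placed at $x=0$, the orbit through it is an even steady state that decays in both directions. Along it,
\[
\mbf u=2r\bphi\cos(\arg A)+o(r),\qquad\partial_x\arg A=\kappa+\zeta_2+\OO(r^{N-1})\to\hat k .
\]
Together with \eqref{eq:limit}, this gives \eqref{eq:pulse}.

\emph{The case $\gamma_m<0$.} Here $Q_m>0$. Put
\[
h=(\nu^2+Q_mr^{2m})^{1/2},\qquad\omega=Q_mr^{2m}/h^2\in[0,1],\qquad\zeta_1=hZ_1,\qquad\zeta_2=h^2Z_2 .
\]
Then $h_x/h=m\omega\,r_x/r$ and $r^{3m+1}=\OO(rh^3)$. So \eqref{eq:ric} becomes
\begin{gather*}
r_x/r=h\,[Z_1+o(1)],\qquad\partial_xZ_1=h\,[1-(1+m\omega)Z_1^2+o(1)],\\
\partial_xZ_2=h\,[-2(1+m\omega)Z_1Z_2+o(1)],
\end{gather*}
uniformly for bounded $Z_1,Z_2$ as $(r,\nu)\to(0,0)$. Hence there is $r_0>0$, independent of small $\nu$, such that the rectangle
\[
\frac1{2\sqrt{m+1}}\le Z_1\le2,\qquad|Z_2|\le1
\]
is forward invariant while $r\le r_0$. Within it, $r_x/r\ge\nu/(4\sqrt{m+1})$. Every non-zero orbit of $\mathcal W$ lies in the rectangle as $x\to-\infty$, and so reaches $r=r_0$.

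On the other hand, a steady state with $\sup|\mbf u|<\delta$ has $\mbf u_{xx}=\OO(\delta)$, and thus $\mbf u_x=\OO(\delta)$. For small $\delta$ it lies on the centre manifold, with $r<r_0$ for all $x$. If it decays then it belongs to $\mathcal W$, so it is zero. This finishes the proof of Theorem \ref{th:main}.

\subsection{Polynomial kinetics}

We now prove (a) and (b) of Theorem \ref{th:poly}. Treat $k$, the coefficients of $\mbf f$ and the entries of $\D,\bphi,\bpsi$ as indeterminates. Form the real polynomial ring in them, and adjoin the inverses of the determinants of all the matrices in \eqref{eq:rec}. Then adjoin the inverse of $K_2|_{\rho=0}$. The resulting ring $\mathcal R$ is a localisation of a Noetherian ring, so it is Noetherian, even though infinitely many elements have been inverted. Its elements can be evaluated at any system that satisfies (T1) and (T2).

The ring $\mathcal R$ is closed under $\partial_k$, and \eqref{eq:Y1} and \eqref{eq:Y2} are solved with the same matrices as \eqref{eq:rec}. So all Taylor coefficients of $G$ and $H$ in $(\rho,q)$ are values of fixed elements of $\mathcal R$. By \eqref{eq:select} and \eqref{eq:lin}, $2l+2$ times the coefficient of $\rho^l$ in $k_*$ is a polynomial in earlier coefficients and those of $H$. Hence the coefficients $\gamma_l$ of $\Gamma$ are also values of fixed elements of $\mathcal R$. Choose $\mathcal N$ so that each of the ideals $(C_{2l+1}:l\ge0)$ and $(\gamma_l:l\ge0)$ is generated by its listed members with $l\le\mathcal N$. Since $G$ and $\Gamma$ are analytic in $\rho$, (a) follows.

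For (b), we may take $\varepsilon$ to consist of the perturbations of all coefficients of $\mbf f$ and $\D$, since any other family is obtained from this one by substitution. In the local ring of analytic germs in $(\rho,q,\varepsilon)$, let $\mathcal I$ be the ideal generated by $C_1,\dots,C_{2\mathcal N+1}$. The germ $\sum_{l>\mathcal N}C_{2l+1}\rho^{\,l-\mathcal N-1}$ belongs to $\mathcal I+(\rho^j)$ for every $j$. By Krull's intersection theorem it belongs to $\mathcal I$. Thus
\[
G=\sum_{l=0}^{\mathcal N}C_{2l+1}(k,\varepsilon)\,\rho^l\,(1+\rho\,g_l),
\]
with analytic germs $g_l$. Dividing by $1+\rho g_0$ and differentiating in $\rho$ gives a sum of the same type with one term fewer, up to positive constant factors. For given $(k,\varepsilon)$, repeat this until only the last non-zero coefficient remains. This takes at most $\mathcal N$ steps and leaves a function without zeros on a fixed interval $(0,\rho_0)$. Rolle's theorem gives (b). The lower bounds are proved in Secs.~\ref{sec:chain} and \ref{sec:multi}.

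\section{Computational details}\label{sec:comp}

The proof gives the following algorithm for the normal form at $\varepsilon=0$, up to order $2m+1$.
\begin{enumerate}
\item Find $\hat k$, $\bphi$ and $\bpsi$. Factorise the bordered matrix in \eqref{eq:rec} at the Turing point, and the matrices $M(j\hat k,0)$ for $j=0,2,\dots,2m+1$.
\item Solve \eqref{eq:rec} for $r\le2m+1$ in truncated power series in $q$. This gives $G=\sum G_{jl}\rho^jq^l$ up to total degree $m$.
\item Solve \eqref{eq:Y1} and \eqref{eq:Y2} in the same way, with sines in place of cosines. This gives $H=\sum H_{jl}\rho^jq^l$ up to total degree $m-1$.
\item Solve \eqref{eq:select} for $k_*=\hat k+k_1\rho+\dots+k_{m-1}\rho^{m-1}+\OO(\rho^m)$, and substitute into $G$ to obtain $\gamma_1,\dots,\gamma_m$.
\end{enumerate}
No other matrices have to be inverted. For an unfolding, $\varepsilon$ is carried as a further series variable. We have not implemented the algorithm in software; the examples below are solved by hand.

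The first terms in the last step are
\[
k_1=-\tfrac14H_{10},\qquad k_2=-\tfrac16\big(H_{20}+H_{11}k_1+H_{02}k_1^2\big),
\]
and
\begin{equation}\label{eq:gammas}
\begin{aligned}
\gamma_1&=C_3,\qquad\gamma_2=C_5+G_{11}k_1-\alpha_1k_1^2,\\
\gamma_3&=C_7+G_{21}k_1+G_{12}k_1^2+G_{03}k_1^3+(G_{11}-2\alpha_1k_1)\,k_2 .
\end{aligned}
\end{equation}
If $C_3=0$ and $C_{1,1}\neq0$, then $\varepsilon=\OO(\rho^2)$ on the branch with $k=\hat k$. On that branch,
\begin{equation}\label{eq:index}
2\rho G_\rho-HG_k=(4C_5-G_{11}H_{10})\,\rho^2+\OO(\rho^3).
\end{equation}

Known results provide two checks. First, for the truncation $G=C_{1,1}\varepsilon-\alpha_1q^2+C_3\rho$, $H=2q$ with $C_3<0$, criterion \eqref{eq:stab} becomes the Eckhaus condition $3\alpha_1q^2\le C_{1,1}\varepsilon$. Second, write the extended normal form of \cite{VC} in polar form, with modulus $a$, phase $\theta$ and $q=\theta_X$:
\begin{align*}
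a_T&=\alpha_1a_{XX}+a\big(-\alpha_1q^2+(\alpha_3-\alpha_2)q\rho+C_5\rho^2\big),\\
a\,\theta_T&=\alpha_1a\,q_X+\big(2\alpha_1q+(\alpha_2+\alpha_3)\rho\big)a_X .
\end{align*}
The two brackets play the roles of $G$ and $K_1$. With $G_{11}=\alpha_3-\alpha_2$ and $H_{10}=(\alpha_2+\alpha_3)/\alpha_1$, formula \eqref{eq:gammas} gives
\[
\gamma_2=C_5+\frac{(\alpha_2+\alpha_3)(3\alpha_2-5\alpha_3)}{16\,\alpha_1},
\]
which is the combination found in \cite[Eq.~(21)]{V}.

\section{Examples}\label{sec:ex}

All the examples contain the equations
\begin{equation}\label{eq:core}
\partial_t\mbf v=\begin{pmatrix}3&-4\\4&-4\end{pmatrix}\mbf v+\begin{pmatrix}1&0\\0&4\end{pmatrix}\partial_{xx}\mbf v+(\varepsilon+P)\,\mbf v,\qquad
\partial_ts_j=j\,\partial_{xx}s_j-s_j+v_2^2,
\end{equation}
for $\mbf v\in\mathbb R^2$ and $j=1,2$. The scalar feedback $P$ is a polynomial in the components other than $\mbf v$, without constant term. We write $z_0=(9s_2-5s_1)/8$.

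The $\mbf v$-block of $M(k,0)$ has trace $-1-5k^2$ and determinant $4(k^2-1)^2$. In each example the remaining block is decoupled from it and stable. So (T1) and (T2) hold, with $\hat k=1$, $\alpha_1=8/3$, $C_{1,1}=1$ and $\bphi=(2,1,0,\dots,0)^\intercal$. If $k=1$ and $\mbf v=2a\,(2,1)^\intercal\cos y$, then the steady equations for $s_j$ give
\begin{equation}\label{eq:s}
s_j=2\rho+\frac{2\rho\cos2y}{1+4j},\qquad z_0=\rho .
\end{equation}
Whenever the resulting $P$ is independent of $y$, we have solved \eqref{eq:U} exactly, with $G=\varepsilon+P$.

\subsection{A bifurcation of exponentially high order}\label{sec:chain}

Let $n\geq4$ and $l=n-4$. Add the chain
\begin{equation}\label{eq:chain}
\partial_tz_j=\partial_{xx}z_j-z_j+P_j(z_{j-1}),\qquad j=1,\dots,l,
\end{equation}
with $P_j(z)=z^d$, and take $P=-z_l^{d-1}$. The kinetics have degree $d$. By \eqref{eq:s}, each $z_j=\rho^{d^j}$ is constant, so
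\[
G(\rho,1,\varepsilon)=\varepsilon-\rho^{(d-1)d^{n-4}} .
\]
This proves the lower bound for $\mathcal N(n,d)$. For instance, with ten components and quadratic kinetics, the first non-zero nonlinear coefficient is $C_{129}$.

\subsection{Exponentially many stable patterns}\label{sec:multi}

Let $n\ge5$ and $m=2^{n-4}$, and introduce a second small parameter $\eta>0$. In \eqref{eq:chain} take
\[
P_j(z)=4z\big(\eta^{2^{j-1}}-z\big),\qquad P=z_l,\qquad\varepsilon=-\eta^m/2 .
\]
The kinetics are quadratic. For $\rho=\eta\sin^2\vartheta$ with $0<\vartheta<\pi/2$, induction gives $z_j=\eta^{2^j}\sin^2(2^j\vartheta)$. Therefore
\[
G=-\tfrac12\,\eta^m\cos(2m\vartheta)\qquad\text{at }k=1 .
\]
There are $m$ simple zeros in $(0,\eta)$. At half of them $\rho G_\rho\le-c\,\eta^m$, with $c>0$ independent of $\eta$.

To estimate $G_k$ at these zeros, divide $a$ and $\mbf v$ by $\eta^{1/2}$, each $s_j$ by $\eta$, and each $z_j$ by $\eta^{2^j}$. The rescaled solution is independent of $\eta$, which now enters the equations only as a factor $\eta^m$ in the last term of the $\mbf v$-equation. Differentiating the rescaled form of \eqref{eq:U} in $k$ gives a linear system for $(\mbf U_k,G_k)$. At $\eta=0$ this system is block triangular and invertible, and its $\mbf v$-block is \eqref{eq:wk}, which gives $G_k=0$. Hence $G_k=\OO(\eta^m)$.

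Since $H$ vanishes at the Turing point, $HG_k=o(\eta^m)$. For small $\eta$, both inequalities \eqref{eq:stab} are therefore strict for $m/2=2^{n-5}$ patterns. This completes the proof of Theorem \ref{th:poly}.

\subsection{Systems with the same periodic branch}

The last example shows that $G(\rho,\hat k,\varepsilon)$, even if known to all orders, does not determine the behaviour on the line. Take \eqref{eq:core} with $j=1,2,3$ and
\[
P=-z_0^2+\beta s,\qquad s=\tfrac{585}{32}\,(5s_1-18s_2+13s_3).
\]
In a steady state, $s$ is obtained from $v_2^2$ by the Fourier multiplier
\[
\chi(\xi)=\frac{585}{32}\left(\frac5{1+\xi^2}-\frac{18}{1+2\xi^2}+\frac{13}{1+3\xi^2}\right),\qquad\chi(0)=\chi(2)=0,\quad\chi_\xi(2)=1 .
\]
So $s=0$ at $k=1$, and $G(\rho,1,\varepsilon)=\varepsilon-\rho^2$ for every $\beta$. The branch is supercritical, with $C_3=0$ and $C_5=-1$.

For nearby $k$, \eqref{eq:rec} gives $C_3(k,0)=\beta\chi(2k)(1+\OO(q))$, so $G_{11}=2\beta$. Next consider \eqref{eq:Y1} at $k=1$, $\varepsilon=0$. The $s_j$-component of $\mbf Y_1$ is
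\[
a\left(\frac c{1+4j}-\frac{16j}{(1+4j)^2}\right)\sin2y+\OO(a^3),
\]
where $c$ comes from the linearisation of $v_2^2$ and does not depend on $j$. The combination corresponding to $s$ is $4a\sin2y+\OO(a^3)$. It contributes $8\beta\rho\,\bphi\sin2y\cos y$ to $\LL\mbf Y_1$ at leading order, and applying $\ell_2$ gives $K_1=-2\beta\rho+\OO(\rho^2)$. Hence $H_{10}=-3\beta/4$, and \eqref{eq:index} and \eqref{eq:gammas} give
\[
4C_5-G_{11}H_{10}=-4+\tfrac32\beta^2,\qquad\gamma_2=-1+\tfrac9{32}\beta^2 .
\]
By Theorem \ref{th:main}, the same supercritical branch is stable on the line near onset for $\beta^2<8/3$, and unstable for $\beta^2>8/3$. Localised patterns bifurcate into $\varepsilon<0$ for $\beta^2>32/9$, and do not for $\beta^2<32/9$.

Finally, let $\beta^2=32/9$ and add $c_3z_0^3+\dots+c_mz_0^m$ to $P$. The constant $c_j$ first enters $G$ and $H$ at order $\rho^j$, and adds exactly $c_j\rho^j$ to $G(\rho,1,\varepsilon)$. So $\gamma_j-c_j$ depends only on $c_3,\dots,c_{j-1}$. Thus every order $m\ge3$ and both signs of $\gamma_m$ occur in Theorem \ref{th:main}(iv), among systems that all have $C_3=0$ and $C_5=-1$.

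\end{document}
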